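\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Small Worlds at the Critical Exponent of\\ Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study network creation games in which the price of a link depends on its endpoints. In the model of Even-Dar and Kearns, $n$ players sit on a $k$-dimensional grid, and a link of length $\delta$ costs $\delta^\beta$. Equilibria have constant diameter for $\beta<k$ and polynomial diameter for $\beta>k$. At the critical exponent $\beta=k$, their bound is $2^{O(\sqrt{\lg n})}$. This is the same barrier as in the classical game with uniform prices, and it leaves open whether critical equilibria are small worlds.

First, we prove that they are. The diameter and the price of anarchy are at most $2^{O(\sqrt{\lg\lg n})}$, which is smaller than every fixed positive power of $\lg n$. The bound holds in both the unilateral and the cooperative game. It needs no geometry: it suffices that the players form a balanced hierarchy in which a link costs at most a constant times the size of any group containing its endpoints.

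Second, we show that no constant bound holds for this class of prices, by constructing Nash equilibria whose cost is $\Omega(\lg\lg n)$ times the optimum. The same networks are stable against link additions under the exact grid prices. We also show that sharing the cost of links moves the small-world threshold from $k$ to $2k$.
\end{abstract}

\section{Introduction}

In a \emph{network creation game}, selfish players buy links, and each player minimizes what it spends plus the sum of its distances to the others. In the \emph{unilateral} game of Fabrikant et al.~\cite{FLMPS03}, one endpoint pays for each link. In the \emph{cooperative} game \cite{AEEMR06,DHMZ09}, any group of players may share the price. Two questions drive the subject. Are equilibria \emph{small worlds}, meaning that their diameter is at most polylogarithmic? And how large is the \emph{price of anarchy}, the ratio between the worst equilibrium and the social optimum?

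Most work gives all links the same price. Demaine, Hajiaghayi, Mahini, and Zadimoghaddam~\cite{DHMZ09} studied nonuniform prices in their simplest form, where each link costs either $\alpha$ or $\infty$, and found that the price of anarchy can be polynomial. So some nonuniform prices are very harmful. It is natural to ask what happens when prices are nonuniform for a familiar reason: nearby players are cheaper to reach than distant ones.

Even-Dar and Kearns~\cite{EK06} posed this question in an economic version of Kleinberg's small-world model \cite{K00}. The players occupy a grid, and the price of a link is a power of its length. The behavior changes abruptly when the exponent equals the dimension. At that exponent each player can reach about $t$ others at price at most $t$, for every $t$. Prices and benefits therefore balance at every scale, and ball-growing arguments gain very little per step. This critical case is our main subject.

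\paragraph{Previous work.}
For a uniform price $\alpha$, the unilateral price of anarchy is at most $2^{O(\sqrt{\lg n})}$, and it is constant for $\alpha=O(n^{1-\varepsilon})$ \cite{DHMZ07}. It is also constant for $\alpha>(1+\varepsilon)n$ \cite{AM19}, and all equilibria are trees for $\alpha>2n$ \cite{DV24}. For the variant in which players minimize their maximum distance, Schlegel~\cite{S26} recently showed that $2^{\Theta(\sqrt{\lg n})}$ is the true worst case. For the cooperative game with a uniform price, the price of anarchy is polylogarithmic~\cite{DHMZ09}.

For the two-dimensional grid, Even-Dar and Kearns~\cite{EK06} prove that equilibria have constant diameter for $\beta<2$, polynomial diameter for $\beta>2$, and diameter $2^{O(\sqrt{\lg n})}$ for $\beta=2$. They note that their results extend to higher dimensions. We know of no later improvement at the critical exponent. The geometric games of Bil\`o et al.~\cite{BFLM19} are different, because there a long link also takes longer to traverse.

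\paragraph{Our results.}
First, we prove that the diameter and the price of anarchy at the critical exponent are at most $2^{O(\sqrt{\lg\lg n})}$, in every dimension and in both games. The diameter bound uses only \emph{link stability}: no player gains by buying one more link. It holds for all \emph{graded} prices, a class modeled on Kleinberg's hierarchical networks~\cite{K01}. Thus the unilateral equilibria of the grid are small worlds exactly when $\beta\le k$.

Second, we prove a lower bound of $\Omega(\lg\lg n)$. It applies to the diameter of link-stable graphs under the exact critical grid prices. It also applies to the diameter of Nash equilibria, and to the price of anarchy, under graded prices. So the critical case really differs from the subcritical one, where link stability forces constant diameter.

Third, we show that cooperation doubles the threshold. Cooperative equilibria have polylogarithmic diameter for $\beta<2k$ and polynomial diameter for $\beta>2k$.

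Our main proof does not grow balls. It takes two vertices and tracks the \emph{average} distance between the groups containing them, as those groups get coarser. Whole bands of scales can be crossed cheaply in two opposite situations: when a small ball touches many groups, and when many shortest paths lead into few groups. A pigeonhole argument finds a radius at which one of the two applies to every band.

Several questions remain open. Our upper and lower bounds do not match. We do not know whether Nash equilibria under the exact critical grid prices, as opposed to link-stable graphs, can have unbounded diameter. Our results do not settle the conjectures about uniform prices.

Table~\ref{summary} summarizes the bounds. Section~\ref{upper} proves the main theorem, Section~\ref{other} treats the other exponents, and Section~\ref{lower} gives the lower bounds.

\begin{table}[h]
\centering\small
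\begin{tabular}{l|c|c|c}
 & below threshold & at threshold & above threshold\\ \hline
Unilateral & $O(1)$ \cite{EK06} & $2^{O(\sqrt{\lg\lg n})}$ & $n^{\Omega(1)}$ \cite{EK06}\\
(threshold $\beta=k$) & & $\Omega(\lg\lg n)$ if link stable & $O(n^{1/k-1/\beta})$\\ \hline
Cooperative & $(\lg n)^{O(1)}$ & --- & $n^{\Omega(1)}$\\
(threshold $\beta=2k$) & & &\\
\end{tabular}
\caption{Diameter of equilibria in the $k$-dimensional grid. The entry $\Omega(\lg\lg n)$ is a worst-case example; all other entries hold for every equilibrium.}
\label{summary}
\end{table}

\section{Models}

There is a set $V$ of $n$ players, and each pair has a finite symmetric price $\alpha(u,v)\ge0$. Links of price zero are always present. All links are undirected and have unit length. We consider only outcomes in which the resulting graph $G$ is connected, and write $d$ for distance in $G$. The cost of player $v$ is its total payment plus $\sum_x d(v,x)$. The \emph{social cost} is the sum of the players' costs. The price of anarchy is the largest social cost of an equilibrium divided by the smallest social cost of any outcome.

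\subsection{Unilateral Model}

Each player chooses a set of incident links and pays their full prices. In a \emph{Nash equilibrium}, no player can lower its cost by changing this set.

If $v$ buys one more link, to $u$, its distance to $x$ becomes $\min\{d(v,x),1+d(u,x)\}$. Write $z^+=\max\{z,0\}$. Following \cite{EK06}, we call a connected graph \emph{link stable} if
\begin{equation}\label{stable}
 \sum_{x\in V}\bigl(d(v,x)-1-d(u,x)\bigr)^+\le\alpha(u,v)\qquad\text{for all }u\ne v.
\end{equation}
The left side vanishes when $u$ and $v$ are adjacent. Every Nash equilibrium is link stable.

\subsection{Cooperative Model}

Any player may contribute to any link, and a link is built when the contributions cover its price. In a \emph{collaborative equilibrium} \cite{DHMZ09}, no coalition can profit by changing its contributions to a single link. We use two consequences of this definition.
\begin{itemize}
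\item Adding an absent link lowers $\sum_{x,y}d(x,y)$ by at most its price. Otherwise the beneficiaries would buy it together.
\item Deleting a present link raises $\sum_{x,y}d(x,y)$ by at least its price. Otherwise some contributor would withdraw.
\end{itemize}
By the first property, every collaborative equilibrium is link stable.

\subsection{Prices}

In the \emph{grid with exponent $\beta>0$}, we have $V=\{0,\dots,m-1\}^k$ and $n=m^k$. Let $\delta(u,v)$ be the $\ell_1$ distance. The price $\alpha(u,v)$ is $0$ if $\delta(u,v)=1$, and $\delta(u,v)^\beta$ otherwise.

More generally, prices are \emph{graded} with constant $C\ge1$ if there are partitions $P_0,P_1,\dots,P_L$ of $V$ with the following properties. The parts of $P_\ell$ are called \emph{$\ell$-cells}.
\begin{enumerate}
\item Each partition refines the previous one, $P_0=\{V\}$, and $P_L$ consists of singletons.
\item Every $\ell$-cell has between $n2^{-\ell}/C$ and $Cn2^{-\ell}$ vertices.
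\item If $u$ and $v$ lie in the same $\ell$-cell, then $\alpha(u,v)\le Cn2^{-\ell}$.
\end{enumerate}
Note that $L\le\lg(Cn)$, and that lowering prices preserves gradedness. A uniform price $\alpha=n$ satisfies the third condition at the top level only. Hidden constants may depend on $C$, $k$ and $\beta$.

\section{Preliminaries}

We first check that the critical grid belongs to our class.

\begin{lemma}\label{grid}
Grid prices with $\beta=k$ are graded, with $C$ depending only on $k$.
\end{lemma}

\begin{proof}
Let $L=k\lceil\lg m\rceil$. To form $P_\ell$, halve each axis $i=\lfloor\ell/k\rfloor$ times, as evenly as possible, and discard empty intervals. Each interval has between $m2^{-i}/2$ and $3m2^{-i}$ points. So each cell has $\Theta(n2^{-\ell})$ vertices, and prices inside it are at most $(3km2^{-i})^k=O(n2^{-\ell})$.
\end{proof}

Let $B(v,p)$ be the ball of radius $p$ around $v$ in $G$. For nonnegative weight functions $\mu,\nu$ on $V$, define
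\[
 d(\mu,\nu)=\sum_{x,y}\mu(x)\nu(y)d(x,y),\qquad |\nu|=\sum_x\nu(x),\qquad \|\nu\|=\max_x\nu(x).
\]
In this notation a vertex or a nonempty set stands for the uniform probability distribution on it. In particular, $D=d(V,V)$ is the average distance.

For the rest of this section and the next, prices are graded and $G$ is link stable. The basic fact is that all members of a cell are about equally far from any sufficiently diffuse target.

\begin{lemma}\label{inherit}
Let $\mu$ and $\mu'$ be probability distributions supported in the same $\ell$-cell. For every $\nu\ge0$,
\[
 d(\mu',\nu)\le d(\mu,\nu)+|\nu|+Cn2^{-\ell}\|\nu\|.
\]
\end{lemma}

\begin{proof}
For $u,v$ in the cell, $d(v,x)\le d(u,x)+1+(d(v,x)-1-d(u,x))^+$. Multiply by $\nu(x)$, sum over $x$, and apply \eqref{stable}. Then average over $u\sim\mu$ and $v\sim\mu'$.
\end{proof}

Taking $\ell=0$ and $\nu=V$, and then using the triangle inequality, we get
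\begin{equation}\label{diam}
 d(v,V)\le D+O(1)\ \text{ for all }v,\qquad \operatorname{diam}(G)\le2D+O(1).
\end{equation}

Let $Q_\ell(u)$ be the $\ell$-cell containing $u$, and define the symmetric function
\[
 R_\ell(u,v)=d\bigl(Q_\ell(u),Q_\ell(v)\bigr).
\]
Then $R_L(u,v)=d(u,v)$ and $R_0(u,v)=D$ for all $u,v$. Our task is to control how $R_\ell$ grows as $\ell$ decreases.

\begin{lemma}\label{basic}
For all vertices $u,u',v$ and all levels $\ell'\le\ell$:
\begin{enumerate}
\item[\rm(a)] $R_{\ell'}(u,v)\le d(Q_{\ell'}(u),Q_\ell(v))+O(1)$;
\item[\rm(b)] $R_\ell(u',v)\le R_\ell(u,v)+d(u,u')+O(1)$;
\item[\rm(c)] $R_{\ell-1}(u,v)\le R_\ell(u,v)+O(1)$ if $\ell\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{inherit} in the cell $Q_{\ell'}(v)$ with $\nu=Q_{\ell'}(u)$, which has $\|\nu\|\le C2^{\ell'}/n$.

For (b), let $\nu=Q_\ell(v)$. Lemma~\ref{inherit} gives $R_\ell(u',v)\le d(u',\nu)+O(1)$ and $d(u,\nu)\le R_\ell(u,v)+O(1)$. Also $d(u',\nu)\le d(u',u)+d(u,\nu)$.

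For (c), Lemma~\ref{inherit} in the cell $Q_{\ell-1}(u)$, with the same $\nu$, gives $d(Q_{\ell-1}(u),\nu)\le R_\ell(u,v)+O(1)$. Now apply (a).
\end{proof}

Part (c) with $u=v$ already gives $D=O(L)=O(\lg n)$. To do better, we must cross many levels at once.

\section{Upper Bounds at the Critical Exponent}\label{upper}

In the next two lemmas, $h$ is a positive multiple of $4$, $r\ge1$ is an integer, and $h\le H\le\min\{L,rh\}$. A \emph{step} is a pair of levels $\ell,\ell'$ with $h\le\ell'\le\ell\le H$ and $\ell-\ell'\le h/4$. At most $4r$ steps lead from $H$ down to $h$.

The first lemma crosses this band of levels by a detour into a ball that touches many cells.

\begin{lemma}\label{spread}
If $B(x,a)$ meets at least $2^{h/2}$ distinct $h$-cells, then for every vertex $w$,
\[
 R_h(x,w)\le R_H(x,w)+2a+O(r).
\]
\end{lemma}

\begin{proof}
Choose a set $S\subseteq B(x,a)$ of at least $2^{h/2}$ vertices in distinct $h$-cells. Let $\Psi_\ell=\avg_{v\in S}R_\ell(v,w)$.

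Consider a step from $\ell$ to $\ell'$. Let $\nu$ be the average over $v\in S$ of the uniform distributions on the cells $Q_\ell(v)$. These cells are disjoint because $\ell\ge h$, so
\[
 \|\nu\|\le C2^{\ell-h/2}/n\le C2^{\ell'}/n.
\]
By Lemma~\ref{basic}(a), and then Lemma~\ref{inherit} in the cell $Q_{\ell'}(w)$,
\[
 \Psi_{\ell'}\le d(Q_{\ell'}(w),\nu)+O(1)\le d(Q_\ell(w),\nu)+O(1)=\Psi_\ell+O(1).
\]
Hence $\Psi_h\le\Psi_H+O(r)$. Finally, Lemma~\ref{basic}(b) gives $\Psi_H\le R_H(x,w)+a+O(1)$ and $R_h(x,w)\le\Psi_h+a+O(1)$.
\end{proof}

The second lemma handles the opposite situation, and needs no detour.

\begin{lemma}\label{funnel}
Let $A\subseteq V$ have at least $n2^{-h/4}$ vertices. Let $w\colon A\to V$ be a map whose image meets at most $2^{h/2}$ distinct $h$-cells. Then
\[
 \avg_{x\in A}R_h(x,w(x))\le\avg_{x\in A}R_H(x,w(x))+O(r).
\]
\end{lemma}

\begin{proof}
Let $\Phi_\ell=\avg_{x\in A}R_\ell(x,w(x))$, and consider a step from $\ell$ to $\ell'$. An $h$-cell contains at most $C^22^{\ell-h}$ cells of level $\ell$. So the image of $w$ meets at most $C^22^{\ell-h/2}$ cells of level $\ell$. For each such cell $Q$, let $Q'$ be the $\ell'$-cell containing it, and define
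\[
 \nu_Q(z)=\frac{|\{x\in A\cap Q_\ell(z):w(x)\in Q\}|}{|A|\,|Q_\ell(z)|}.
\]
Then $\|\nu_Q\|\le1/|A|$ and $\sum_Q|\nu_Q|=1$. Moreover,
\[
 \sum_Qd(Q,\nu_Q)=\Phi_\ell,\qquad
 \sum_Qd(Q',\nu_Q)=\avg_{x\in A}d\bigl(Q_{\ell'}(w(x)),Q_\ell(x)\bigr).
\]
By Lemma~\ref{basic}(a), the second sum is at least $\Phi_{\ell'}-O(1)$. Apply Lemma~\ref{inherit} in each cell $Q'$, with $\mu=Q$, $\mu'=Q'$ and $\nu=\nu_Q$, and sum over $Q$:
\[
 \Phi_{\ell'}\le\Phi_\ell+O(1)+C^22^{\ell-h/2}\cdot\frac{Cn2^{-\ell'}}{|A|}.
\]
The last term is at most $C^32^{(\ell-\ell')-h/4}\le C^3$. Summing over the steps proves the lemma.
\end{proof}

We can now prove the main theorem. We shorten many shortest paths by the same amount $p$, and then cross all levels at a total cost much smaller than $p$. Since $R_0$ always equals $D$, this is impossible unless many of the paths were shorter than $p$ to begin with.

\begin{theorem}\label{main}
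Under graded prices, every link-stable graph has diameter $2^{O(\sqrt{\lg\lg n})}$. In particular, this holds for all Nash equilibria and all collaborative equilibria of the grid with $\beta=k$.
\end{theorem}

\begin{proof}
We may assume $L\ge2$. Let $c=\lceil\sqrt{\lg L}\,\rceil$ and $r=2^c$, and let $h_i=\min\{L,4cr^i\}$ for $0\le i\le c$. Then $h_c=L$. Call $i\in\{1,\dots,c\}$ a \emph{band} if $h_{i-1}<L$. For each band, $h=h_{i-1}$ and $H=h_i$ satisfy the assumptions at the start of this section, and $h\ge4c$.

For a vertex $x$ and a band $i$, let $a_i(x)$ be the least radius $a$ for which $B(x,a)$ meets at least $2^{h_{i-1}/2}$ cells of level $h_{i-1}$. If there is no such radius, let $a_i(x)=\infty$.

\emph{Finding a gap.}
Let $\lambda$ be a large integer constant, fixed below. Until then, no hidden constant depends on $\lambda$. For each vertex $x$, start with $I(x)=\emptyset$ and $s(x)=cr$. While some band $i\notin I(x)$ has $a_i(x)\le\lambda s(x)$, add $i$ to $I(x)$ and add $a_i(x)$ to $s(x)$. At the end,
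\begin{gather}
 cr\le s(x)\le(\lambda+1)^c\,cr,\label{size}\\
 \sum_{i\in I(x)}a_i(x)\le s(x),\qquad a_i(x)>\lambda s(x)\ \text{ for every band }i\notin I(x).\label{gap}
\end{gather}
There are at most $2^c=r$ possible sets $I(x)$. So there is a set $A$ of at least $n/r$ vertices that all have the same set $I$. Choose $y\in A$ with the largest value of $s(y)$, and put $s=s(y)$ and $p=\lambda s$.

For $x\in A$, let $w(x)$ be the vertex at distance $\min\{p,d(x,y)\}$ from $y$ on some shortest path from $y$ to $x$. Define $\Phi_\ell=\avg_{x\in A}R_\ell(x,w(x))$. Then
\begin{equation}\label{ends}
 \Phi_0=D,\qquad \Phi_L=d(y,A)-\avg_{x\in A}\min\{p,d(x,y)\}.
\end{equation}

\emph{Crossing the bands.}
Suppose first that $i\in I$. Applying Lemma~\ref{spread} to each $x\in A$ gives
\[
 \Phi_{h_{i-1}}\le\Phi_{h_i}+2\avg_{x\in A}a_i(x)+O(r).
\]
Now suppose that $i$ is a band outside $I$. The image of $w$ lies in $B(y,p)$, and $a_i(y)>p$ by \eqref{gap}. So the image meets fewer than $2^{h_{i-1}/2}$ cells of level $h_{i-1}$. Also $|A|\ge n2^{-c}\ge n2^{-h_{i-1}/4}$. Lemma~\ref{funnel} therefore gives
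\[
 \Phi_{h_{i-1}}\le\Phi_{h_i}+O(r).
\]
Finally, Lemma~\ref{basic}(c) gives $\Phi_0\le\Phi_{h_0}+O(c)$. We add these inequalities. By \eqref{gap} and the choice of $y$, every $x\in A$ has $\sum_{i\in I}a_i(x)\le s$. Since $cr\le s$, we obtain
\begin{equation}\label{total}
 D\le\Phi_L+2s+O(cr)=\Phi_L+O(s).
\end{equation}

\emph{Conclusion.}
Lemma~\ref{inherit} at level $0$, followed by \eqref{diam}, gives
\[
 d(y,A)\le d(V,A)+O(r)\le D+O(r).
\]
Combining this with \eqref{ends} and \eqref{total}, we find
\[
 \avg_{x\in A}\min\{p,d(x,y)\}\le\kappa s
\]
for a constant $\kappa$ that does not depend on $\lambda$. Fix $\lambda>2\kappa$. The average is then less than $p/2$, so $A'=A\cap B(y,p)$ contains more than half of $A$. Thus $|A'|\ge n/(2r)$, and Lemma~\ref{inherit} at level $0$ gives
\[
 d(V,A')\le d(y,A')+O(r)\le p+O(r).
\]
By the triangle inequality and \eqref{size}, $D\le2d(V,A')=2^{O(c)}$. Since $c=O(\sqrt{\lg\lg n})$, the theorem follows from \eqref{diam} and Lemma~\ref{grid}.
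\end{proof}

To bound the price of anarchy, we must also bound the money spent on links. For the cooperative game we use the following standard observation.

\begin{lemma}\label{detour}
In any connected graph of diameter $\Delta$, deleting a link that is not a bridge increases each distance by at most $2\Delta$.
\end{lemma}

\begin{proof}
Let the link be $uv$, and take a path from $u$ to $v$ that avoids it. This path has consecutive vertices $x,y$ with $d(x,u)\le d(x,v)$ and $d(y,v)\le d(y,u)$. Shortest paths from $x$ to $u$ and from $y$ to $v$ avoid the link. So $u$ and $v$ remain at distance at most $2\Delta+1$.
\end{proof}

\begin{theorem}\label{poa}
Under graded prices, the price of anarchy is $2^{O(\sqrt{\lg\lg n})}$ in both the unilateral and the cooperative game.
\end{theorem}

\begin{proof}
Every outcome costs at least $n(n-1)$, and every price is at most $Cn$. Let an equilibrium have diameter $\Delta$.

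For the unilateral game we use the shortest-path-tree argument of \cite{AEEMR06,DHMZ07}. Fix a shortest-path tree $T$ with root $z$. A player can keep only those of its links that belong to $T$, and add a link to $z$. The tree survives this change. So the player's equilibrium cost is at most its payment for links of $T$, plus $Cn+n(\Delta+1)$. Summing over the players gives social cost $O(n^2\Delta)$.

For the cooperative game, the bridges cost $O(n^2)$ in total. Fix one shortest path for each ordered pair of vertices. By Lemma~\ref{detour} and the deletion property, the price of any other link is at most $2\Delta$ times the number of these paths that use it. The paths have total length at most $n^2\Delta$, so the social cost is $O(n^2\Delta^2)$.

In both cases, apply Theorem~\ref{main}.
\end{proof}

\section{Other Exponents in Grids}\label{other}

The averaged distances $R_\ell$ also give an upper bound above the threshold. Its exponent vanishes as $\beta$ approaches $k$.

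\begin{theorem}
In the grid with $\beta>k$, every link-stable graph has diameter $O(n^{1/k-1/\beta})$.
\end{theorem}

\begin{proof}
Use the cells of Lemma~\ref{grid}, and let $z=m2^{-\ell/k}$. Two vertices of an $(\ell-1)$-cell are joined by a sequence of $O(z^{1-k/\beta})$ hops, each of grid length at most $\lceil z^{k/\beta}\rceil$ and hence of price $O(z^k)$. Let $\nu$ be a probability distribution with $\|\nu\|=O(z^{-k})$. By \eqref{stable}, each hop changes $d(\cdot,\nu)$ by $O(1)$. So $d(\cdot,\nu)$ varies by $O(z^{1-k/\beta})$ within the cell.

Apply this in $Q_{\ell-1}(u)$ with $\nu=Q_\ell(v)$, and then in $Q_{\ell-1}(v)$ with $\nu=Q_{\ell-1}(u)$. We get $R_{\ell-1}(u,v)\le R_\ell(u,v)+O(z^{1-k/\beta})$. Taking $u=v$ and summing the geometric series gives $D=O(m^{1-k/\beta})$. The case $\ell=1$ and $\nu=V$ gives $d(v,V)\le D+O(m^{1-k/\beta})$ for all $v$, which bounds the diameter.
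\end{proof}

Next we locate the threshold in the cooperative game. The upper bound uses the idea from \cite{DHMZ09} that two whole neighborhoods can pay for one link. The lower bound adapts the argument of \cite{EK06}.

\begin{theorem}
In the grid, every collaborative equilibrium has diameter $(\lg n)^{O(1)}$ if $\beta<2k$, and diameter $\Omega(m^{(\beta-2k)/(\beta+1)})$ if $\beta>2k$.
\end{theorem}

\begin{proof}
Suppose $\beta<2k$, and let $N(s)=\min_v|B(v,s)|$. If $d(u,v)\ge4s+2$, the link $uv$ would shorten the distance from every vertex of $B(u,s)$ to every vertex of $B(v,s)$. Hence $\delta(u,v)^\beta\ge N(s)^2$. So $B(u,4s+1)$ contains every $v$ with $\delta(u,v)<N(s)^{2/\beta}$, and therefore
\[
 N(4s+1)\ge\min\{n,\;k^{-k}N(s)^{2k/\beta}\}.
\]
Fix $\gamma$ with $1<\gamma<2k/\beta$. Because $N(s)\ge\min\{n,s+1\}$, we have $N(4s+1)\ge\min\{n,N(s)^\gamma\}$ for all $s$ above some constant. After $O(\lg\lg n)$ iterations every ball is all of $V$, and the radius is $5^{O(\lg\lg n)}$.

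Now suppose $\beta>2k$, and let $\Delta$ be the diameter. A link of positive price is not a bridge, because the grid is present. By Lemma~\ref{detour}, its price is at most $2\Delta n^2$. So every link has grid length at most $(2\Delta n^2)^{1/\beta}$. Opposite corners are joined by at most $\Delta$ links, so $m-1\le\Delta(2\Delta m^{2k})^{1/\beta}$. This is the claimed bound.
\end{proof}

\section{Lower Bounds at the Critical Exponent}\label{lower}

Our construction is a Hamming graph whose alphabet sizes decrease doubly exponentially. We add enough links to absorb the carries between digits, so that grid neighbors are adjacent.

\begin{theorem}\label{lb}
For every $k\ge1$ and infinitely many $n$, the grid with $\beta=k$ has a link-stable graph of diameter $b=(1-o(1))\lg\lg n$ and average distance at least $b/2$.
\end{theorem}

\begin{proof}
Fix $b\ge2$ and let $q=(3b)^3$. For $1\le j\le b$, define $q_j=q^{2^{b-j}}$ and $m_j=q_1\cdots q_j$. Let $m_0=1$ and $m=m_b$. Then $\lg n=k(2^b-1)\lg q$, so $b=(1-o(1))\lg\lg n$.

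The $j$th digit of a coordinate $z$ is $\lfloor z/m_{j-1}\rfloor\bmod q_j$. For a vertex $u$, let $u_j\in\mathbb Z_{q_j}^k$ list the $j$th digits of its coordinates. Write $|u_j-v_j|$ for the largest cyclic distance between corresponding entries. Then
\begin{equation}\label{carry}
 \|u-v\|_\infty\le m_j\quad\Longrightarrow\quad|u_i-v_i|\le1\ \text{ for all }i>j.
\end{equation}
Define $G$ by linking distinct vertices $u$ and $v$ whenever $|u_i-v_i|\le1$ for all but at most one index $i$. By \eqref{carry} with $j=0$, the graph $G$ contains the grid.

\emph{Distances.}
One link changes one block of digits arbitrarily and moves each other block by at most one. Hence
\begin{equation}\label{metric}
 d(u,x)\le t\iff\text{at most $t$ indices $i$ have }|u_i-x_i|>t.
\end{equation}
In particular, all distances are at most $b$. Call $i$ \emph{close} for the pair $(u,x)$ if $|u_i-x_i|\le b$. If no index is close, then $d(u,x)=b$. For fixed $u$ and uniform $x$, the blocks of $x$ are independent, and index $i$ is close with probability $((2b+1)/q_i)^k$. These probabilities sum to at most $b(2b+1)/q\le1/2$. This proves the claims about the diameter and the average distance.

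\emph{Stability.}
Let $u\ne v$, and let $j\ge1$ be least with $\|u-v\|_\infty\le m_j$. If $j=1$, then $u$ and $v$ are adjacent by \eqref{carry}, and \eqref{stable} is trivial. So assume $j\ge2$. Then $\alpha(u,v)>m_{j-1}^k$.

Call $x$ \emph{exceptional} if at least two indices $i\le j$ are close for $(u,x)$. Suppose $x$ is not exceptional, and let $t=d(u,x)\le b$. At least $j-1$ indices $i\le j$ have $|u_i-x_i|>t$. By \eqref{metric}, at most $t-j+1$ indices $i>j$ have this property. By \eqref{carry}, at most $t-j+1$ indices $i>j$ have $|v_i-x_i|>t+1$. Adding the $j$ remaining indices and using \eqref{metric} again, we get $d(v,x)\le t+1$.

So only exceptional vertices contribute to the left side of \eqref{stable}, and each contributes at most $b$. Since the $q_i$ decrease, the total contribution is at most
\[
 b\binom j2(2b+1)^{2k}\left(\frac{m}{q_{j-1}q_j}\right)^{k}.
\]
Now $\prod_{i>j}q_i=q^{2^{b-j}-1}$ and $q_{j-1}=q^{2^{b-j+1}}$, so
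\[
 \frac{m}{q_{j-1}q_j}=m_{j-1}\,\frac{\prod_{i>j}q_i}{q_{j-1}}\le\frac{m_{j-1}}{q^2}.
\]
The total is therefore at most $b^3(3b)^{2k}q^{-2k}m_{j-1}^k\le m_{j-1}^k<\alpha(u,v)$. This proves \eqref{stable}.
\end{proof}

Finally, we show that the bounds of Section~\ref{upper} cannot be replaced by constants, even for Nash equilibria.

\begin{theorem}
For infinitely many $n$ there are graded prices, with an absolute constant $C$, under which the unilateral game has a Nash equilibrium of diameter $\Omega(\lg\lg n)$ and has price of anarchy $\Omega(\lg\lg n)$.
\end{theorem}

\begin{proof}
Take the grid and the graph $G$ from Theorem~\ref{lb} with $k=2$, and lower the prices of the links of $G$ to zero. The prices remain graded. Let every player buy nothing, so that the outcome is $G$.

If $v$ buys links to a set $S$, its distance to $x$ becomes
\[
 \min\bigl\{d(v,x),\;1+\min_{u\in S}d(u,x)\bigr\}.
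\]
Its saving is thus at most the sum over $u\in S$ of the left sides of \eqref{stable}, which is at most the price of these links. So the outcome is a Nash equilibrium. Its social cost is at least $n^2b/2$, while buying a star gives social cost $O(n^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEEMR06} S.~Albers, S.~Eilts, E.~Even-Dar, Y.~Mansour, and L.~Roditty. On Nash equilibria for a network creation game. In \emph{SODA}, 2006.

\bibitem{AM19} C.~\`Alvarez and A.~Messegu\'e. On the price of anarchy for high-price links. arXiv:1909.09799, 2019.

\bibitem{BFLM19} D.~Bil\`o, T.~Friedrich, P.~Lenzner, and A.~Melnichenko. Geometric network creation games. In \emph{SPAA}, 2019.

\bibitem{DHMZ07} E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam. The price of anarchy in network creation games. In \emph{PODC}, 2007.

\bibitem{DHMZ09} E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam. The price of anarchy in cooperative network creation games. In \emph{STACS}, pages 301--312, 2009.

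\bibitem{DV24} J.~Dippel and A.~Vetta. One $n$ remains to settle the tree conjecture. In \emph{STACS}, 2024.

\bibitem{EK06} E.~Even-Dar and M.~Kearns. A small world threshold for economic network formation. In \emph{NIPS}, 2006.

\bibitem{FLMPS03} A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou, and S.~Shenker. On a network creation game. In \emph{PODC}, 2003.

\bibitem{K00} J.~Kleinberg. The small-world phenomenon: an algorithmic perspective. In \emph{STOC}, 2000.

\bibitem{K01} J.~Kleinberg. Small-world phenomena and the dynamics of information. In \emph{NIPS}, 2001.

\bibitem{S26} C.~Schlegel. The price of anarchy in the max-distance network creation game is not constant. arXiv:2609.17395, 2026.

\end{thebibliography}

\end{document}
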